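\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\A{\mathcal{A}}
\def\fA{\mathfrak{A}}
\def\B{\mathcal{B}}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\H{\mathcal{H}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\N{\mathbb{N}}
\def\T{\mathcal{T}}
\def\Z{\mathbb{Z}}
\def\pert{{\rm Pert}}
\def\dd{{\rm Dom}}
\def\sgn{{\rm sgn}}
\def\qqq{\,,\quad~\forall}
\begin{document}

\title{Inner Fluctuations with the order zero condition\\ modulo compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inner fluctuations are constructed for spectral triples whose order zero condition holds only modulo compact operators. The semi-group of inner perturbations still acts, up to unitary equivalence and compact errors. For countably generated algebras with nuclear closure the action becomes exact once a direct summand is added to the geometry. In general neither nuclearity nor the summand can be dropped. For $SU_q(2)$ and the Podle\'s spheres no summand is needed: a correction of order $-1$ to the representation restores the order zero condition, and no correction of smaller order does.
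\end{abstract}

\maketitle

\section{Introduction}

A spectral triple $(\A,\H,D)$ describes a space through an algebra $\A$ of operators in a Hilbert space $\H$, and its metric through a self-adjoint operator $D$. The unitaries of $\A$ move $D$, and so every metric belongs to a family, that of its inner fluctuations. In the spectral models of particle physics the gauge and Higgs fields are coordinates on this family.

These models also involve an antiunitary operator $J$. We write $\hat T=JTJ^{-1}$. The axioms of Connes \cite{C96} tie $J$ to the algebra by the order zero condition, or commutant property,
\begin{equation}\label{com}
[a,\hat b]=0\qqq a,b\in\A,
\end{equation}
and by the first order condition $[[D,a],\hat b]=0$.

Chamseddine, Connes and van Suijlekom \cite{CCS} showed that the second of these is not needed. They introduced the semi-group $\pert(\A)$ of those $A=\sum a_i\otimes b_i^{\rm op}\in\A\otimes\A^{\rm op}$ for which $\sum a_ib_i=1$ and $A=\sum b_i^*\otimes a_i^{*\rm op}$. Assuming \eqref{com}, they proved that the operators
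\begin{equation}\label{fluc}
D(A)=D+\sum a_i\hat a_j[D,b_i\hat b_j]
\end{equation}
come from Morita equivalence, and are transitive and gauge covariant:
\begin{equation}\label{laws}
(D(A))(A')=D(A'A),\qquad D\big((u\otimes u^{*\rm op})A\big)=UD(A)U^*,
\end{equation}
where $u\in\A$ is unitary and $U=u\hat u$. The theory has since been adapted to Krein spaces \cite{vdD} and to twisted spectral triples \cite{MZ}, and $\pert(\A)$ has been computed for matrix algebras \cite{NS}. As far as we know, the order zero condition has been kept in all such extensions that involve $J$.

The first problem raised in \cite{CCS} is to study inner fluctuations on quantum groups and quantum spheres. However, the isospectral triples on $SU_q(2)$ \cite{DLSSV,SDLSV} and on the Podle\'s spheres \cite{DLPS,DDLW} violate \eqref{com}, so that the theorem does not apply to them. What they satisfy is
\begin{equation}\label{ess}
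[a,\hat b]\ \text{ is compact}\qqq a,b\in\A .
\end{equation}
Their commutators $[a,\hat b]$ are in fact smoothing, and can be neglected in residues, as in the computation of the spectral action in \cite{ILS}. They cannot be neglected in the identities \eqref{laws}.

In this paper we assume only \eqref{ess}, and obtain the following.
\begin{itemize}
\item For any $\A$, a symmetrized form of \eqref{fluc} obeys \eqref{laws} up to compact errors and conjugation by unitaries equal to $1$ modulo compacts (Proposition \ref{semi}).
\item If $\A$ is countably generated and has nuclear closure, the triple is, up to a compact change of the representation, a direct summand of one that fulfills \eqref{com}. On that triple \eqref{laws} is exact. Theorem \ref{dil} gives a necessary and sufficient condition for the existence of such a dilation.
\end{itemize}
One would prefer to do without the extra summand and without nuclearity. Both improvements are impossible in general (Proposition \ref{obs}). For the examples above we prove the sharp statement (Theorem \ref{quantum}):
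\begin{enumerate}
\item With $\H$, $D$ and $J$ unchanged, the representation can be corrected by operators of size $O(|D|^{-1})$ so that \eqref{com}, and hence \eqref{laws}, holds exactly.
\item No correction of size $o(|D|^{-1})$ achieves this. In particular the smoothing defect has no smoothing remedy.
\end{enumerate}
It is natural to let the representation vary: for a closely related Dirac operator on $SU_q(2)$, Chakraborty and Pal \cite{CP} showed that the only elements of the commutant of $\A$ having bounded commutator with $D$ are the scalars.

Our results have two limitations. The general dilation need not preserve summability or the $K$-homology class. The corrected triples of Theorem \ref{quantum} preserve both, but we do not claim that they are equivariant.

\section{Acknowledgments}
Several ideas are borrowed. The link between completely positive lifts and dilations, and quasi-central approximate units, are taken from Arveson \cite{Arv}. The operators $L_j$ below follow Baaj and Julg \cite{BJ}. The slow interpolation in Lemma \ref{glue} is in the spirit of Berg \cite{Berg}. The unitaries $\Omega_m$ used for $SU_q(2)$ are essentially the Clebsch--Gordan matrices of Koornwinder \cite{Koo}.

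\section{Order zero condition and inner fluctuations}

Throughout, $\A$ is a unital complex involutive algebra of operators in $\H$, with norm closure $\fA$, and $D$ has compact resolvent. We let $\K$ be the compact operators, and $\L$ the algebra of bounded operators that preserve $\dd(D)$ and have bounded commutator with $D$. We assume $\A\subset\L$, $J^2=\pm1$ and $\hat D=\epsilon D$ with $\epsilon=\pm1$. In the even case there is a grading $\gamma$ which commutes with $\A$, anticommutes with $D$ and satisfies $\hat\gamma=\pm\gamma$. In the odd case all mention of $\gamma$ is to be ignored.

We call $(\A,\H,D;J)$ {\em real} if \eqref{com} holds and {\em essentially real} if \eqref{ess} holds. The first order condition is never assumed. Representations $\rho$ are unital, not necessarily faithful, and $\hat\rho(a)$ denotes the conjugate of $\rho(a)$ by the real structure.

\subsection{Dilations of spectral triples}

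A {\em dilation} of an essentially real triple is a real triple with the same signs, of the form
$$
\tilde\H=\H\oplus\H',\quad \tilde D=D\oplus D',\quad \tilde J=J\oplus J',\quad\tilde\gamma=\gamma\oplus\gamma',
$$
given by a representation $\rho$ of $\fA$ such that $\rho(a)V-Va$ is compact for all $a\in\A$. Here $V:\H\to\tilde\H$ is the inclusion. By \eqref{ess}, multiplication defines a homomorphism
$$
\tau:\mathcal C:=\fA\otimes_{\max}\hat\fA\to\B(\H)/\K .
$$

\begin{thm}\label{dil}
Let $(\A,\H,D;J)$ be essentially real, and assume that $\A$ is covered by countably many norm-compact subsets of $\fA$. A dilation exists if and only if $\tau$ lifts to a unital completely positive map $\mathcal C\to\B(\H)$.
\end{thm}
The covering assumption holds for all countably generated algebras, and for the smooth functions on a compact manifold. The difficulty in the proof is that a completely positive lift has no smoothness with respect to $D$.

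\proof Given a dilation, $a\otimes\hat b\mapsto V^*\rho(a)\hat\rho(b)V$ is a lift. Conversely, let $\phi$ be a lift.

{\em The bimodule.} Let $\theta$ be the antilinear automorphism $a\otimes\hat b\mapsto b\otimes\hat a$ of $\mathcal C$. Averaging over the commuting involutions $\phi\mapsto J^{-1}\phi(\theta\,\cdot)J$ and $\phi\mapsto\gamma\phi\gamma$ of the set of lifts, we may assume that both fix $\phi$. Let $(\H_0,\rho_0,V_0)$ be its Stinespring dilation, so that $\H_0$ is the separated completion of $\mathcal C\otimes\H$. The operators $J_0=\theta\otimes J$ and $\gamma_0=1\otimes\gamma$ have the same signs as $J,\gamma$ and are intertwined with them by $V_0$. We write $\rho_0(a)=\rho_0(a\otimes1)$. Since $J_0\rho_0(b)J_0^{-1}=\rho_0(1\otimes\hat b)$, condition \eqref{com} holds in $\H_0$. The operator $R(a)=\rho_0(a)V_0-V_0a$ is compact, because
$$
R(a)^*R(a)=\phi(a^*a)-\phi(a^*)a-a^*\phi(a)+a^*a\in\K .
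$$

{\em A partition of the spectrum.} Cover $\A$ by an increasing sequence of self-adjoint compact sets $F_n\subset\fA$. Choose $\Lambda_n\geq n^2$ with $\|R(a)1_{|D|\geq\Lambda_n}\|\leq1/n$ for $a\in F_n$. Define $\mu_j=-\mu_{-j}$ for $j\in\Z+\frac12$ as follows: $\mu_{1/2}=\frac12$, and the gaps $\mu_{j+1}-\mu_j$, $j>0$, take in turn the values $1,2,3,\dots$, each repeated so often that the value $n\geq2$ occurs only when $\mu_{j-1}\geq\Lambda_n$. Let $I_j=[\mu_{j-1},\mu_{j+1}]$, let $\ell_j$ be its length and $E_j=1_{I_j}(D)$. For each $a\in\A$, as $|j|\to\infty$,
\begin{equation}\label{scales}
\ell_j\to\infty,\qquad \ell_j/\mu_j\to0,\qquad \|R(a)E_j\|=O(1/\ell_j).
\end{equation}

Call a sequence of smooth functions $h_j$ {\em admissible} if $h_j$ is supported in $I_j$ and $\sup|h_j^{(r)}|=O(\ell_j^{-r})$ for each $r\geq0$. Fourier inversion and $\|[e^{isD},T]\|\leq|s|\,\|[D,T]\|$ then give $\|[h_j(D),T]\|=O(1/\ell_j)$ for $T\in\L$. We have
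$$
[\rho_0(a),V_0h_j(D)V_0^*]=R(a)h_j(D)V_0^*+V_0[a,h_j(D)]V_0^*-V_0h_j(D)R(a^*)^*,
$$
so that \eqref{scales} yields
\begin{equation}\label{key}
\|[\rho_0(a),V_0h_j(D)V_0^*]\|=O(1/\ell_j)\qqq a\in\A.
\end{equation}
Fix a smooth $\vartheta:[0,1]\to[0,\pi/2]$ vanishing near $0$, with $\vartheta(1-s)=\pi/2-\vartheta(s)$. At $t=(1-s)\mu_j+s\mu_{j+1}$ put $f_j(t)=\cos\vartheta(s)$, $f_{j+1}(t)=\sin\vartheta(s)$, and let all other $f_k$ vanish. Then $(f_j)$ is admissible, $\sum f_j^2=1$ and $f_{-j}(t)=f_j(-t)$.

{\em The isometry.} We set
$$
\tilde\H=\bigoplus_j\H_0,\qquad\rho=\bigoplus_j\rho_0,\qquad V\xi=\big(V_0f_j(D)\xi\big)_j .
$$
Thus $\rho(a)V-Va$ is the column with entries $R(a)f_j(D)+V_0[a,f_j(D)]$. A column of compact operators $T_j$ with $\|T_j\|\to0$ and $T_j=T_j1_{I_{j-1}\cup I_{j+1}}(D)$ for large $|j|$ is compact, since these sets have bounded overlap. This applies to $R(a)f_j(D)$. It also applies to $[a_\kappa,f_j(D)]$, where $a_\kappa=\int\kappa(s)e^{isD}ae^{-isD}ds$ and $\kappa$ is a Fej\'er kernel, because $a_\kappa$ lies in $\L$ and moves spectral supports by a bounded amount. Now $a$ is a norm limit of such $a_\kappa$, and the column $([T,f_j(D)])_j$ has norm at most $2\|T\|$. Hence $\rho(a)V-Va$ is compact.

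{\em The Dirac operator.} Choose finite rank projections $p_n\uparrow1$ in the separable space $\H_0$, commuting with $J_0$ and $\gamma_0$, with $p_nV_0E_j=V_0E_j$ for $|j|\leq n$. A convex approximate unit of $\K$ contains elements almost commuting with any given compact set of operators \cite{Arv}. So there are convex combinations $u_n$ of the $p_r$, $r\geq n$, with $\|[u_n,\rho_0(a)]\|\leq2^{-n}$ for $a\in F_n$. The positive operator
$$
L_j=\sum_{n>|j|}(1-u_n)
$$
is scalar on the range of each $p_r-p_{r-1}$, and these scalars tend to infinity. It vanishes on $V_0E_j\H$, and $[L_j,\rho_0(a)]$ is bounded uniformly in $j$. Therefore $M=\bigoplus_j(\mu_j+\sgn(j)L_j)$ is self-adjoint with compact inverse, and each $\rho(a)$, $a\in\A$, preserves its domain and has bounded commutator with it.

Put $m=\sum\mu_jf_j^2$ and define $\tilde D=M+Z$, where $Z$ is the symmetric tridiagonal matrix
$$
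Z_{jk}=V_0h_{jk}(D)V_0^*,\qquad h_{jk}(t)=f_j(t)f_k(t)\big(t+m(t)-\mu_j-\mu_k\big).
$$
Writing the last factor as $t-\mu_j+\sum_i(\mu_i-\mu_k)f_i(t)^2$, we see that $h_{jk}/\ell_j$ is admissible for each fixed $k-j$. By \eqref{key}, $[Z,\rho(a)]$ is tridiagonal with uniformly bounded entries, and hence bounded. The entries of $ZM^{-1}$ have finite rank and norm $O(\ell_j/|\mu_j|)$, so $ZM^{-1}$ is compact. It follows that $\tilde D$ is self-adjoint on $\dd(M)$ with compact resolvent. Moreover
$$
\sum_kh_{jk}(t)f_k(t)=(t-\mu_j)f_j(t),
$$
which gives $\tilde DV\xi=VD\xi$ for every eigenvector $\xi$ of $D$. Thus $\tilde D=D\oplus D'$.

{\em The signs.} Let $\Pi$ be the flip $j\mapsto-j$ of the summands. Put $\tilde\gamma=\Pi\gamma_0$, and $\tilde J=J_0$ if $\epsilon=1$, $\tilde J=\Pi J_0$ if $\epsilon=-1$. The identities $f_{-j}(-t)=f_j(t)$, $h_{-j,-k}(-t)=-h_{jk}(t)$ and $\Pi M\Pi=-M$ show that $V$ intertwines these operators with $\gamma,J$, and that they have the required relations with $\tilde D$. Since $\Pi$ commutes with $\rho$, condition \eqref{com} holds.
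\endproof

\begin{corl}
If $\A$ satisfies the covering assumption and $\fA$ is nuclear, every essentially real triple $(\A,\H,D;J)$ has a dilation. The inner fluctuations $\tilde D(A)$, $A\in\pert(\A)$, fulfill \eqref{laws} exactly.
\end{corl}
\proof The algebra $\mathcal C$ is separable and nuclear. By the Choi--Effros theorem \cite{CE}, any unital homomorphism from such an algebra to a quotient $C^*$-algebra has a unital completely positive lift. The dilation is real, so \cite{CCS} applies to it.\endproof

\subsection{The semigroup of inner perturbations}

We now define fluctuations in $\H$ itself, with no assumption on $\A$, and compare them with those of a dilation. Let
$$
\cN=\K+\{[D,k]\mid k\in\L\cap\K\},
$$
and write $T\sim T'$ when $T-T'\in\cN$. A bounded perturbation of $D$ does not change $\cN$. Since $a[D,k]b-[D,akb]\in\K$ for $a,b\in\L$, the space $\cN$ is an $\L$-bimodule. By a {\em Dirac operator} we mean a bounded self-adjoint perturbation of $D$ having the same relations as $D$ with $J$ and $\gamma$.

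\begin{lma}
Two Dirac operators satisfy $T\sim T'$ if and only if $T'-WTW^*$ is compact for some unitary $W\in1+\L\cap\K$ commuting with $J$ and $\gamma$.
\end{lma}
\proof One has $WTW^*-T=W[T,W^*-1]\in\cN$. Conversely let $T'-T-[T,k]\in\K$ with $k\in\L\cap\K$. This remains true with $-k^*$, $\hat k$ or $\gamma k\gamma$ in place of $k$. By averaging we may take $k$ skew-adjoint and commuting with $J$ and $\gamma$. Then $e^{-k}Te^k-T=\int_0^1e^{-sk}[T,k]e^{sk}ds$ differs from $[T,k]$ by a compact operator.\endproof

For $A=\sum a_i\otimes b_i^{\rm op}\in\pert(\A)$ let $\Phi_A(T)=\sum a_iTb_i$ and $\hat\Phi_A(T)=\sum\hat a_iT\hat b_i$. We put
\begin{equation}\label{sym}
D(A)=\tfrac12\big(\Phi_A\hat\Phi_A+\hat\Phi_A\Phi_A\big)(D).
\end{equation}

\begin{prop}\label{semi}
Let $(\A,\H,D;J)$ be essentially real.

$(i)$~$D(A)$ is a Dirac operator. It is given by \eqref{fluc} when \eqref{com} holds.

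$(ii)$~Both identities \eqref{laws} hold with $\sim$ in place of equality.

$(iii)$~In any dilation, $\tilde D(A)\sim D(A)\oplus D'_A$, where $D'_A$ is the compression of $\tilde D(A)$ to $\H'$.
\end{prop}
\proof $(i)$~By normalization $\Phi_A(T)=T+\sum a_i[T,b_i]$. So $\Phi$, and likewise $\hat\Phi$, is an action of $\pert(\A)$ on $D+\B(\H)$, which preserves self-adjointness and parity. Conjugation by $J$ exchanges the two terms of \eqref{sym}, up to the sign $\epsilon$. Under \eqref{com} both equal \eqref{fluc}.

$(ii)$~Both actions descend to the quotient by $\cN$. For $A'=\sum x_j\otimes y_j^{\rm op}$ and $T\in D+\B(\H)$,
$$
(\Phi_A\hat\Phi_{A'}-\hat\Phi_{A'}\Phi_A)(T)=\sum[a_i,\hat x_j][T,\hat y_jb_i]+\sum\hat x_ja_i[T,[\hat y_j,b_i]]\in\cN .
$$
So they commute on the quotient, and their product is an action. For $A=u\otimes u^{*\rm op}$ the map $\Phi_A\hat\Phi_A$ is conjugation by $U$.

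$(iii)$~We now use $\L$ and $\cN$ for $\tilde D$. The projection onto $\H$ commutes with $\tilde D$. Hence, modulo $\L\cap\K$, the operators $\rho(a)$ and $\hat\rho(a)$ are block diagonal, with first blocks $a$ and $\hat a$. Inserting this in \eqref{fluc}, we find that $\tilde D(A)$ is block diagonal modulo $\cN$, with first block $D+\sum a_i\hat a_j[D,b_i\hat b_j]\sim D(A)$.\endproof

\subsection{Two obstructions}

\begin{prop}\label{obs}
There are essentially real triples over finitely generated algebras such that, respectively,

$(i)$~$\A$ is commutative, and $\H'$ is infinite-dimensional in every dilation;

$(ii)$~there is no dilation.
\end{prop}
\proof In both cases $\H=\ell^2\oplus\ell^2$ and $J(\xi,\eta)=(\bar\eta,\bar\xi)$.

$(i)$~In $\ell^2(\Z)$ let $N$ be the position operator, $S$ the shift and $P=1_{N\geq0}$. Take $D=N\oplus N$, and let $\A$ be generated by $u=S\oplus1$ and $e=0\oplus P$. Then \eqref{ess} holds and $u\hat e+1-\hat e$ has index $-1$. In a dilation $\rho(u)\hat\rho(e)+1-\hat\rho(e)$ is unitary. If $\H'$ were finite-dimensional, the index would therefore be $0$.

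$(ii)$~Roydor \cite{Roy} and Ioana \cite{Ioa} proved that $C^*(\mathbb F_2\times\mathbb F_2)$ fails the local lifting property (see also \cite{Ma}). By a lemma of Ozawa \cite[Lemma 5]{Oza}, this means the following. There are $\kappa>0$ and unitaries $u_i^{(n)},v_i^{(n)}\in M_{d_n}(\C)$, $i=1,2$, with $\|[u_i^{(n)},v_k^{(n)}]\|\to0$ for all $i,k$, which for no $n$ are all within $\kappa$ of the compressions of unitaries $\tilde u_i,\tilde v_k$ satisfying $[\tilde u_i,\tilde v_k]=0$ in a larger Hilbert space.

In $\ell^2=\bigoplus\C^{d_n}$ put $u_i=\bigoplus u_i^{(n)}$, $v_i=\bigoplus v_i^{(n)}$ and $N=\bigoplus n$. Take $D=N\oplus N$, and let $\A$ be generated by $a_i=u_i\oplus\bar v_i$. Since $\hat a_i=v_i\oplus\bar u_i$, condition \eqref{ess} holds. In a dilation, the compressions of the commuting unitaries $\rho(a_i)$ and $\hat\rho(a_k)$ to the first copy of $\C^{d_n}$ would be within $o(1)$ of $u_i^{(n)}$ and $v_k^{(n)}$, a contradiction.\endproof

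\section{The quantum group $SU_q(2)$ and the Podle\'s spheres}

We fix $0<q<1$ and put $c_n=\sqrt{1-q^{2n}}$. The spheres $S^2_{qt}$ are parametrized as in \cite{DDLW}. We leave aside the standard sphere $t=1$, for which an exact real structure is known \cite{DS}.

\begin{thm}\label{quantum}
Let $(\A,\H,D;J)$, with representation $\pi$, be the isospectral triple of $SU_q(2)$ or of $S^2_{qt}$, $0\leq t<1$.

$(i)$~There is a representation $\rho$ of $\A$ in $\H$, commuting with $\gamma$ in the even case, such that $[\rho(z),\hat\rho(z')]=0$ and such that $D(\rho(z)-\pi(z))$ and $(\rho(z)-\pi(z))D$ are bounded, for all $z,z'\in\A$.

$(ii)$~There is no representation $\rho'$ commuting with $\hat\rho'$ such that $(\rho'(z)-\pi(z))D$ extends to a compact operator for all $z\in\A$.
\end{thm}

Thus $\rho$ defines a real triple with the original $D$ and $J$, and its fluctuations obey \eqref{laws} exactly. In both examples $\H$ has a basis with two indices $k,k'\in\N$ which $J$ exchanges. We shall find an exact bimodule that differs from $\pi$ only near the $k'$-axis, and then conjugate it inside a cone around this axis.

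\subsection{Two lemmas}

Let $\H_e$ have an orthonormal basis indexed by $p=(k,k',\nu)$, where $k\in\N$, $k'\in\Z$, and $\nu$ runs through a subset of a lattice. Let $Q$ be the projection onto the subspace $\H$ where $k'\geq0$, let $w$ be the shift $k'\mapsto k'+1$, and put $\delta(p)=1+k+|\nu|$. Let $J$ be an antiunitary in $\H$ with $J^2=\pm1$, sending $|k,k',\nu\rangle$ to a multiple of $|k',k,\nu'\rangle$, where $\nu\mapsto\nu'$ is an isometry.

We denote by $\Psi^0$ the Fr\'echet algebra of matrices $T(p,p')$ which decrease rapidly in $|p-p'|$, uniformly in $p$. It consists of the smooth elements for a torus action, so it is stable under holomorphic functional calculus. It has the two ideals
$$
\Psi^{-1}=(1+|p|)^{-1}\Psi^0,\qquad\I=\bigcap_N\delta(p)^{-N}\Psi^0 .
$$
We write $\equiv$ for equality modulo $\Psi^{-1}$.

Let $\rho_e:\A\to\Psi^0$ be a representation in $\H_e$ which preserves $k'$ and commutes with $w$, and let $\rho_0$ be its restriction to $\H$. Let $\E$ be the algebra of all $T\in\Psi^0$ with $[T,w]=0$ and $[T,\rho_e(\A)]\subset\I$.

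\begin{lma}\label{glue}
Assume that, for $z$ in a set of generators of $\A$, the operator $\hat\rho_0(z)$ is a multiple of $QwQ$ plus a banded matrix with entries $O(q^{k'})$. Let $G\in\E$ be a unitary connected to $1$ in the unitary group of the norm closure of $\E$. Then there is a unitary $W\in\Psi^0$ in $\H$, commuting with $J$, such that
$$
W\rho_0(z)W^*\equiv QG\rho_e(z)G^*Q\qqq z\in\A .
$$
\end{lma}
\proof By the resolvent identity, $\E$ is stable under holomorphic functional calculus. So its unitaries are dense in those of its closure, and those near $1$ have logarithms in $\E$. Hence $G$ is a finite product of exponentials. That is, $G=G_1$, where $G_0=1$ and $\dot G_t=X_tG_t$ with $X_t=-X_t^*\in\E$ piecewise constant.

Let $f$ be real and smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put $\chi(p)=f(\delta(p)/k')$ for $k'>0$, and $\chi(p)=0$ otherwise. Then $|\chi(p)-\chi(p')|\leq C|p-p'|/(1+|p|)$, so $\chi$ is central modulo $\Psi^{-1}$. Define unitaries $U_t\in\Psi^0$ by $U_0=1$ and $\dot U_t=\chi X_t\chi U_t$. They fix all basis vectors with $k'\leq k$, and so commute with $Q$.

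For $z_t=G_t\rho_e(z)G_t^*$ we have $\dot z_t=[X_t,z_t]\in\I$. Since $|p|\leq C\delta(p)$ wherever $k'\geq0$ and $\chi(p)\neq1$, we get
$$
\frac{d}{dt}\big(U_t^*Qz_tQU_t\big)=U_t^*Q\big(\dot z_t-[\chi X_t\chi,z_t]\big)QU_t\equiv U_t^*Q(1-\chi^2)\dot z_tQU_t\equiv0,
$$
with bounds uniform in $t$. Thus the restriction $U$ of $U_1$ to $\H$ satisfies $U\rho_0(z)U^*\equiv Qz_1Q$.

On the support of $\chi$ one has $|p|\leq Ck'$. As $X_t$ commutes with $w$, the assumption on $\hat\rho_0$ gives $[\chi X_t\chi,\hat\rho_0(z)]\equiv0$, and hence $[U,\hat\rho_0(z)]\equiv0$. Conjugating by $J$, we obtain $[\hat U,\rho_0(z)]\equiv0$. Finally $\hat U$ fixes all basis vectors with $k\leq k'$, so it commutes exactly with $U$. Therefore $W=U\hat U$ commutes with $J$ and has the required property.\endproof

The next lemma will provide $G$. Let $S$ be the shift $e_n\mapsto e_{n+1}$ in $\ell^2(\N)$, and $\T_d$ the $C^*$-algebra generated by $S$ and the $d$-periodic diagonal matrices. This is the algebra of $d\times d$ matrices over the Toeplitz algebra. Its unitary group is connected: a unitary has index $0$, so its symbol is null-homotopic, and lifting the homotopy joins it to a unitary in $1+\K$.

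\begin{lma}\label{wold}
Let $T$ and $h$ be operators in $\ell^2(\N)$, with $h$ compact and self-adjoint, such that
\begin{equation}\label{rel}
hT=q^2Th,\qquad TT^*=P(h),\qquad T^*T=P(q^2h),
\end{equation}
where $P$ is a polynomial with $P(0)=1$. Assume that $Te_n=\sum_{i=0}^dt_i(n)e_{n+i}$, where $d\geq1$ and
$$
0<|t_0(n)|\leq q,\qquad|t_d(n)|\geq1/C,\qquad\|Te_n-e_{n+d}\|\leq Cq^n .
$$
Then $\ker T^*$ has an orthonormal basis $\xi_0,\dots,\xi_{d-1}$ with $h\xi_i=\lambda_i\xi_i$, and $\Omega e_{dr+i}=T^r\xi_i/\|T^r\xi_i\|$ defines a unitary $\Omega\in\T_d$. One has
\begin{equation}\label{decay}
|\Omega(n,n')|\leq C'\kappa^{-|n-n'|},
\end{equation}
where $C'$ and $\kappa>1$ depend only on $q,d,C$ and $\inf_{r,i}\|T^r\xi_i\|>0$.
\end{lma}
\proof The equation $T^*\xi=0$ is a recurrence of order $d$, which gives $|\xi(n+d)|\leq dC^2q^n\max_{i<d}|\xi(n+i)|$. So all its solutions are $O(q^n)$, and $\ker T^*$ has dimension $d$. This kernel is stable under $h$, whence the $\xi_i$. By \eqref{rel} the $T^r\xi_i$ are mutually orthogonal eigenvectors of $h$, with eigenvalues $q^{2r}\lambda_i$ and squared norms $\prod_{n=1}^rP(q^{2n}\lambda_i)$. As $t_0(n)\neq0$, the operator $T$ is injective, so these products are non-zero and have a non-zero limit.

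The closed span of these vectors reduces $T$ and $h$, and $T^*$ is injective on its complement. There $h=0$, since $T^*$ multiplies eigenvalues of $h$ by $q^{-2}$. Hence $T$ is unitary on the complement. But $T^{*r}e_n\to0$, because $T^*$ is triangular on the span of $e_0,\dots,e_n$, with spectral radius at most $q$. So the complement is zero and $\Omega$ is unitary.

Choose $\kappa>1$ with $\kappa^dq<1$, and put
$$
g(n)=\max\Big\{1,\ \frac{\sum_{i\geq1}\kappa^{d-i}|t_i(n)|}{1-\kappa^d|t_0(n)|}\Big\}=1+O(q^n),\qquad\Gamma(n)=\prod_{n'\geq n}g(n').
$$
Then $\sum_{i\geq0}\kappa^{d-i}|t_i(n)|\Gamma(n+i)\leq\Gamma(n)$. Iterating, we find $|\langle e_{n'},T^re_n\rangle|\leq\Gamma(0)\kappa^{-|n+dr-n'|}$. Together with $\xi_i(n)=O(q^n)$ this proves \eqref{decay}.

Finally, both $T$ and $\Omega^*T\Omega$ differ from $S^d$ by banded matrices with exponentially decreasing entries. Thus $\Omega(n+d,n'+d)-\Omega(n,n')$ is exponentially small in $\min(n,n')$, and each diagonal of $\Omega$ is asymptotically $d$-periodic. By \eqref{decay}, $\Omega\in\T_d$.\endproof

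\subsection{The correction for $SU_q(2)$}

The algebra is generated by $a$ and a normal element $b$, with
$$
ba=qab,\qquad b^*a=qab^*,\qquad a^*a+q^2b^*b=aa^*+bb^*=1.
$$
We use the following description from \cite[\S2]{SDLSV} and \cite[\S3.1]{ILS}. The space $\H$ has an orthonormal basis $v^j_{xys}$, with $2j\in\N$, $s=\pm1$, $0\leq x\leq2j$ and $0\leq y\leq2j+s$, in which $D=s(2j+1)+\frac12$. The operator $J$ sends $v^j_{xys}$ to $(-1)^{x+y}v^j_{2j-x,2j+s-y,s}$, times a phase depending only on $s$. Up to banded matrices with entries $O(q^j)$, the representation preserves $s$ and reads
\begin{align*}
\pi(a)v^j_{xy}&=c_{x+1}c_{y+1}v^{j+1/2}_{x+1,y+1}+q^{x+y+1}v^{j-1/2}_{xy},\\
\pi(b)v^j_{xy}&=q^yc_{x+1}v^{j+1/2}_{x+1,y}-q^xc_yv^{j-1/2}_{x,y-1}.
\end{align*}

We put $m=x-y$ and relabel the basis by
$$
k=\min(x,y),\qquad k'=\min(2j-x,2j+s-y),\qquad\nu=(\mu,s),\quad\mu=m+s/2 .
$$
Then $k,k'\in\N$, $\mu\in\Z+\frac12$ and $s$ vary independently. We multiply each basis vector by $(-1)^{\min(m,0)}$ and by a suitable phase depending on $s$, and get
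$$
D=s(k+k'+|\mu|+1),\qquad J|k,k',\mu,s\rangle=\sgn(\mu)\,|k',k,-\mu,s\rangle .
$$
The formulas for $\pi(a),\pi(b)$ make sense for all $k'\in\Z$. There they define a representation $\pi_e$ in $\H_e$, namely the limit of $w^{-N}\pi w^N$ as $N\to\infty$. For $m\geq0$ introduce the following operators, which act on the index $k$ while $k'-k$ is kept fixed:
$$
A_me_k=c_{k+1}c_{k+m+1}e_{k+1}+q^{2k+m+1}e_k,\qquad B_me_k=q^kc_{k+m+1}e_k-q^{k+m}c_ke_{k-1},
$$
and $B_{-m-1}=B_m^*$. Then $\pi_e(a)=A_{|m|}w^{-1}$. The operator $\pi_e(b)$ raises $\mu$ by $1$ and applies $B_m$, with an additional factor $w^{-s}$ in the step from $\mu=-\frac12$ to $\mu=\frac12$.

The exact bimodule is defined as follows. Consider, in the index $s=+1,-1$, the matrices
$$
\sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad g=\begin{pmatrix}0&-w^{-1}\\w&0\end{pmatrix},\qquad g\sigma=\begin{pmatrix}w^{-1}&0\\0&w\end{pmatrix}.
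$$
Let $v$ be the unitary which raises $\mu$ by $1$ and applies $\sigma$ in the step from $-\frac12$ to $\frac12$. We set
$$
\rho_e(a)|k,k',\nu\rangle=c_{k+1}|k+1,k',\nu\rangle,\qquad\rho_e(b)=q^kv .
$$
Since $\sigma^{-1}=-\bar\sigma$, one has $\hat v=v^{-1}$. Hence
$$
\hat\rho_0(a)|k,k',\nu\rangle=c_{k'+1}|k,k'+1,\nu\rangle,\qquad\hat\rho_0(b)=q^{k'}v^{-1}.
$$
So $\rho_0$ commutes with $\hat\rho_0$, and the first assumption of Lemma \ref{glue} holds. The formulas also show that $\pi_e(z)-\rho_e(z)\in\I$.

Lemma \ref{wold} applies to $T=A_m$ and $h=B_m^*B_m$, with $d=1$ and $P(h)=1-h$. The norms $\|T^r\xi_0\|$ equal $c_1\cdots c_r$. We obtain unitaries $\Omega_m$ satisfying \eqref{decay} uniformly in $m\geq0$. The unit vector $\xi^{(m)}\in\ker A_m^*$ can be taken to be a positive multiple of
$$
\sum_k(-1)^kq^{k^2+mk}\Big(\prod_{i=1}^kc_ic_{i+m}\Big)^{-1}e_k .
$$
As $b$ acts unitarily on $\ker a^*$, we have $B_m\xi^{(m)}=\pm\xi^{(m+1)}$, and the component along $e_0$ shows that the sign is $+$. From $ba=qab$ it follows that $B_m\Omega_{|m|}e_k=q^k\Omega_{|m+1|}e_k$ for all $m\in\Z$. Let $\Omega\in\Psi^0$ act by $\Omega_{|m|}$ at fixed $\nu$ and $k'-k$. Then $\Omega^*\pi_e\Omega$ is obtained from $\rho_e$ by replacing $\sigma$ with $g\sigma$. Therefore
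$$
\pi_e=G\rho_eG^*,\qquad G=\Omega\,\Xi,\qquad\Xi=1_{\mu<0}+1_{\mu>0}\,g ,
$$
and in particular $G\in\E$.

It remains to connect $G$ to $1$. Since $g^*=-g$ and $g^2=-1$, we have $\Xi=\exp(\frac\pi21_{\mu>0}\,g)$, and the exponent lies in $\E$. Next, $\|A_m\|\leq1$, $\|A_me_k-c_{k+1}e_{k+1}\|\leq2q^{m+2k}$ and $\|\xi^{(m)}-e_0\|=O(q^m)$. So all entries of $\Omega_m-1$ are $O(q^m)$, and \eqref{decay} gives $\|\Omega_m-1\|\to0$. Thus $\Omega-1$ belongs to the $c_0$-sum $\bigoplus_\nu\T_1$. This sum lies in the closure of $\E$, because the shift $S$ acting at a single $\nu$ belongs to $\E$. Hence $\Omega$ is connected to $1$.

Lemma \ref{glue} now gives $W$, and we set $\rho=W\rho_0W^*$. It commutes with $\hat\rho=W\hat\rho_0W^*$. We have $\rho(z)\equiv\pi(z)$ for the generators, and hence for all $z$. As $|D|$ is comparable to $1+|p|$, this proves Theorem \ref{quantum}$(i)$ for $SU_q(2)$.

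\subsection{The correction for the spheres}

In terms of the generators $x_0,x_1$ of \cite{DDLW} we put
$$
z_0=\frac{x_0-t}{(1+q^2)\sqrt{1-t}},\qquad z_1=\frac{x_1}{\sqrt{(1+q^2)(1-t)}},\qquad\beta=\frac t{\sqrt{1-t}} .
$$
The defining relations become \eqref{rel} for $h=z_0$ and $T=z_1$, with $P(h)=1-\beta h-h^2$. The Hilbert space has a basis $|l,m\rangle_\pm$, with $l\in\N+\frac12$ and $m=-l,\dots,l$, graded by $\pm$. Following \cite{DLPS,DDLW},
$$
D|l,m\rangle_\pm=(l+\tfrac12)|l,m\rangle_\mp,\qquad J|l,m\rangle_\pm=i^{2m}|l,-m\rangle_\mp .
$$
Write $|l,m\rangle=e_{l+m}\otimes|m\rangle$ and let $w$ lower $m$ by $1$ at fixed $l+m$. We let $l\to\infty$, at fixed $l+m$, in the coefficients of $\pi$ listed in \cite[\S4]{DDLW}. This gives the representation $\pi_e(z_0)=h\otimes1$, $\pi_e(z_1)=T\otimes w^{-1}$ in $\H_e=\ell^2(\N)\otimes\ell^2(\Z+\frac12)$, where
\begin{align*}
Te_n&=c_{n+1}c_{n+2}e_{n+2}-\beta q^{n+1}c_{n+1}e_{n+1}-q^{2n+1}e_n,\\
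he_n&=q^nc_{n+1}e_{n+1}-\beta q^{2n}e_n+q^{n-1}c_ne_{n-1}.
\end{align*}
For both signs $\pm$, the operator $\pi(z_i)$ differs from the compression of $\pi_e(z_i)$ to $l\geq m$ by a banded matrix with entries $O(q^l)$. All operators constructed below act trivially on the label $\pm$, which we suppress. We use the coordinates
$$
l+m=2k+\nu,\qquad l-m=2k'+1-\nu,\qquad\nu\in\{0,1\}.
$$
Then $|D|=k+k'+1$, the operator $w$ shifts $k'$, and $J$ sends $(k,k',\nu)$ to $(k',k,1-\nu)$.

Lemma \ref{wold}, with $d=2$ and real $\xi_0,\xi_1$, gives $\Omega\in\T_2$. Put $G=\Omega\otimes1$ and $\rho_e=G^*\pi_eG$. Explicitly,
$$
\rho_e(z_0)=q^{2k}\lambda_\nu,\qquad\rho_e(z_1)|k,k',\nu\rangle=P(q^{2k+2}\lambda_\nu)^{1/2}|k+1,k',\nu\rangle .
$$
The formulas for $\hat\rho_0$ are the same, with $k'$ in place of $k$, $\lambda_{1-\nu}$ in place of $\lambda_\nu$, and a factor $-1$ for $z_1$. So $\rho_0$ commutes with $\hat\rho_0$, and the first assumption of Lemma \ref{glue} holds. Since $\pi_e(z)-\rho_e(z)\in\I$, we have $G\in\E$. The generators of $\T_2\otimes1$ also lie in $\E$, so $G$ is connected to $1$. As before, $\rho=W\rho_0W^*$ has all the required properties. This completes the proof of Theorem \ref{quantum}$(i)$.

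\subsection{The size of the correction}

We prove Theorem \ref{quantum}$(ii)$. Suppose that $\rho'$ exists, and let $r\to\infty$. On the spectral subspace $|D|\geq r/2$, the operators $\rho'(z)-\pi(z)$ and $\hat\rho'(z)-\hat\pi(z)$ have norm $o(1/r)$. The elements $a,b,z_1$ are power bounded in every representation: the first two are contractions, and $z_1^{*r}z_1^r=\prod_{n=1}^rP(q^{2n}z_0)$.

Consider a product of a fixed number of powers of these elements, of their adjoints and of their conjugates by $J$, with total length $O(r)$. By telescoping, its action on a unit vector is the same for $\rho'$ as for $\pi$, up to $o(1)$, provided that all intermediate vectors for $\pi$ lie in the above subspace up to exponentially small errors. We apply this to words that travel around the origin of the lattice.

{\em The case of $SU_q(2)$.} For $k'\geq0$ let $\eta(k',\mu)=\Omega|0,k',\mu,+1\rangle\in\H$. This vector is supported in $|D|\geq k'+|\mu|$. The operator $\pi_e(b)$ sends it to $\eta(k',\mu+1)$, except that $k'$ drops by $1$ when $\mu=-\frac12$. For $|\mu|>r$ we have $\Omega=1$ and $\hat\pi(a)=\hat\rho_0(a)$ up to exponentially small terms. With $\mu=r+\frac12$ and $C_r=c_1\cdots c_r$ we thus get, in the representation $\rho'$ and up to $o(1)$,
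$$
\eta(0,-\mu)\ \xrightarrow{\ \hat a^r\ }\ C_r\,\eta(r,-\mu)\ \xrightarrow{\ b^{2r+1}\ }\ C_r\,\eta(r-1,\mu)\ \xrightarrow{\ \hat a^{*r}\ }\ 0 .
$$
Put $\zeta=\rho'(b)^{2r+1}\eta(0,-\mu)$, so that $\|\zeta\|\leq1$. Since $\rho'(b)$ commutes with $\hat\rho'(a)$,
$$
C_r^2+o(1)=\|\hat\rho'(a)^r\zeta\|^2=\langle\zeta,\hat\rho'(a)^{*r}\hat\rho'(a)^r\zeta\rangle=o(1).
$$
This contradicts $\prod_{n\geq1}c_n>0$.

{\em The case of the spheres.} The numbers $\lambda_0,\lambda_1$ are roots of $P$. The matrix $h$ has negative $2\times2$ principal minors, so it has eigenvalues of both signs, and $\lambda_0\lambda_1<0$. In every representation the non-zero spectrum of $z_0$ is contained in $\{q^{2n}\lambda_i\mid n\in\N,\ i=0,1\}$ \cite{Pod}. The spectral projection $p_i$ of $z_0$ for $\lambda_i$ is therefore a norm limit of polynomials in $z_0$, and may be inserted in our words. Moreover $y_{r,i}=z_1^rp_i/\|T^r\xi_i\|$ is a partial isometry in every representation.

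Fix $i\in\{0,1\}$ and $\Delta\in\Z$, and put $r'=r+\Delta$,
$$
Z=\hat\rho'(y_{r',i})^*\rho'(y_{r,0}),\qquad\zeta=\xi_0\otimes|{-r}-\tfrac12\rangle,\qquad\zeta'=J\big(\xi_i\otimes|{-r'}+\tfrac12\rangle\big),
$$
with $\zeta,\zeta'$ in the same graded component. Since $\rho'$ commutes with $\hat\rho'$, the operator $Z$ is a partial isometry. Now $\pi_e(y_{r,0})\zeta=\Omega e_{2r}\otimes|{-\frac12}\rangle$, and $J$ sends $e_n\otimes|{-\frac12}\rangle$ to a constant multiple of $e_{n+1}\otimes|\frac12\rangle$. Hence
$$
Z\zeta=\omega\zeta'+o(1),\qquad Z^*\zeta'=\bar\omega\zeta+o(1),\qquad|\omega|=|\langle\Omega e_{2r'+i},S\Omega e_{2r}\rangle| .
$$
The comparison with $\pi_e$ is allowed because, up to exponentially small errors, the intermediate vectors have $k'\geq r/2$ for the factors without a hat, and $k\geq r/2$ for the others. For the powers of $z_1$ this follows from \eqref{decay}. For those of $z_1^*$ it holds because $\pi_e(z_1^*)$ never decreases $l-m$.

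From $ZZ^*Z=Z$ we get $|\omega|^3-|\omega|\to0$. The sum of $|\omega|^2$ over all $(i,\Delta)$ is $1$, and by \eqref{decay} it converges uniformly in $r$. So along a subsequence $|\omega|\to1$ for some fixed $(i,\Delta)$, which means that $S\Omega e_{2r}\mp\Omega e_{2r'+i}\to0$.

We now translate the index $n$ by $-2r$. By \eqref{decay}, along a further subsequence $\Omega e_{2r}$ converges to a unit vector $\eta\in\ell^2(\Z)$. The tridiagonal matrix $q^{-2r}h$ converges entrywise to $h_\infty$, where $h_\infty e_n=q^ne_{n+1}+q^{n-1}e_{n-1}$. The eigenvalue equations pass to the limit and give, coordinate by coordinate,
$$
h_\infty\eta=\lambda_0\eta,\qquad h_\infty S\eta=q^{2\Delta}\lambda_iS\eta .
$$
Since $h_\infty S=qSh_\infty$, we conclude that $q\lambda_0=q^{2\Delta}\lambda_i$. This is impossible for $i=0$ by parity, and for $i=1$ by sign. The proof of Theorem \ref{quantum} is complete.

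\end{document}
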